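\documentclass[12pt]{amsart}

\usepackage{amssymb, bm, ytableau}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\add}[1]{\langle{#1}\rangle}
\newcommand{\tab}[1]{{\rm Tab}({#1})}
\newcommand{\ini}[1]{{\rm in}({#1})}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Yc}{{\mathcal Y}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\sh}{\operatorname{sh}}

\begin{document}

\title[Li-Li type ideals under arbitrary monomial orders]{Gr\"obner bases of Li-Li type ideals under arbitrary monomial orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Universal Gr\"obner bases, Specht polynomial, Specht ideal, Li-Li ideal}
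\subjclass[2020]{13P10, 05E40}

\begin{abstract}
Ren and Yanagawa introduced ideals $I_{l,\lambda}\subset K[x_1,\ldots,x_n]$ generated by the Specht polynomials of tableaux in which the letter $1$ occurs $l$ times. They proved that Specht polynomials form a Gr\"obner basis if $x_1$ is the smallest or the largest variable, and asked whether this basis is universal. For every $l$ and $\lambda$, we determine exactly the monomial orders for which it is a Gr\"obner basis. The answer to their question is affirmative for $n\le 8$, and negative in general. Some radical Li-Li ideals even have no universal Gr\"obner basis consisting of products of linear forms, and some have initial ideals depending on the characteristic. We also extend the first theorem of Ren and Yanagawa to a class containing all Li-Li ideals, radical or not.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $K$ is an infinite field and $S=K[x_1,\ldots,x_n]$. For $X\subset[n]:=\{1,\ldots,n\}$, let $\Delta(X)$ be the product of all $x_i-x_j$ with $i,j\in X$ and $i<j$. To a chain $\Yc=(Y_1\supset\cdots\supset Y_{k-1})$ of subsets of $[n]$, Li and Li \cite{LL} (see also \cite{LL2}) attached the ideal
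$$I_\Yc:=\left(\,\prod_{j=1}^{k-1}\Delta(X_j)\ \middle|\ X_j\supset Y_j \text{ for all } j,\ \bigcup_{j=1}^{k-1}X_j=[n]\,\right).$$
It is not a radical ideal when $\#Y_2\ge2$.

Let $P_N$ denote the set of partitions of $N$. We pad partitions with zeros, and set $\Sigma_k(\lambda):=\lambda_1+\cdots+\lambda_k$. In the {\it dominance order}, $\mu\unlhd\lambda$ means $\Sigma_k(\mu)\le\Sigma_k(\lambda)$ for all $k$. A {\it lower filter} is a downward closed subset of $P_N$.

Fix $l\ge1$. For $\lambda\in P_{n+l-1}$, let $\tab{l,\lambda}$ be the set of fillings of the Young diagram of $\lambda$ by the letters $2,\ldots,n$ and $l$ copies of $1$, the latter lying in distinct columns. It is non-empty if and only if $\lambda_1\ge l$. The {\it Specht polynomial} $f_T$ of such a tableau $T$ is the product of $\Delta(X)$ over its columns $X$. For a lower filter $\Fc\subset P_{n+l-1}$, set
$$G_{l,\Fc}:=\{f_T\mid T\in\tab{l,\mu},\ \mu\in\Fc\},\qquad I_{l,\Fc}:=(G_{l,\Fc}).$$
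If $\Fc=\{\mu\mid\mu\unlhd\lambda\}$, we write $G_{l,\lambda}$ and $I_{l,\lambda}$. By \cite[Lemma~2.5]{RY}, the tableaux of shape $\lambda$ suffice to generate $I_{l,\lambda}$. Thus $I_{1,\lambda}$ is the {\it Specht ideal} of $\lambda$.

\begin{theorem}[{Haiman-Woo \cite{HW}, Murai-Ohsugi-Yanagawa \cite{MOY}}]\label{HW}
For every lower filter $\Fc\subset P_n$, the ideal $I_{1,\Fc}$ is radical, and $G_{1,\Fc}$ is a universal Gr\"obner basis of it.
\end{theorem}

For hook shapes, the Gr\"obner basis goes back to de Loera \cite{deL}. Ohsugi and Yanagawa \cite{OY} used the theorem to compute the Gr\"obner fans of Specht ideals. For $l\ge2$ the variable $x_1$ is distinguished, and the following is known.

\begin{theorem}[{Ren-Yanagawa \cite[Theorem~2.6, Corollaries~2.7 and 3.11]{RY}}]\label{RY}
The ideal $I_{l,\Fc}$ is radical, and $G_{l,\Fc}$ is a Gr\"obner basis of it if $x_1$ is the smallest variable. Moreover, $G_{l,\lambda}$ is a Gr\"obner basis of $I_{l,\lambda}$ if $x_1$ is the largest variable.
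\end{theorem}

Supported by computations with $n\le8$, Ren and Yanagawa asked whether $G_{l,\lambda}$ is always a universal Gr\"obner basis (\cite[Problem~3.13]{RY}). We know of no later work on this problem. Our main theorem decides the Gr\"obner basis property for every $l$, $\lambda$ and monomial order. Let $\delta_l(\lambda)$ be the minimum of the following non-negative integers, where the minimum of the empty set is $\infty$.
\begin{itemize}
\item[(a)] The numbers $\lambda_k-\lambda_{k+1}$, for all $k$ with $\lambda_k<\lambda_1$ and $\lambda_{k+1}\ge3$.
\item[(b)] If $\lambda_2\ge l+2$, also the numbers $\lambda_1-u$, for all integers $u\ge3$ with $u+\max\{l+2,u+1\}\le\lambda_2+\lambda_3$.
\end{itemize}

\begin{theorem}\label{main}
Let $\lambda\in P_{n+l-1}$ with $\lambda_1\ge l$. Take a monomial order in which $m$ variables are smaller than $x_1$ and $r=n-m-1$ variables are larger. Then $G_{l,\lambda}$ fails to be a Gr\"obner basis of $I_{l,\lambda}$ if and only if
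$$2\le l\le\lambda_1-2,\qquad m\ge4\qquad\text{and}\qquad r\ge\delta_l(\lambda)+2.$$
\end{theorem}

\begin{corollary}\label{universal}
The set $G_{l,\lambda}$ is a universal Gr\"obner basis of $I_{l,\lambda}$ if and only if one of the following holds.
\begin{itemize}
\item[(1)] $l=1$.
\item[(2)] $\lambda_1\le l+1$.
\item[(3)] $\lambda_3\le2$ and $\lambda_2+\lambda_3\le l+4$.
\end{itemize}
In particular, it is universal whenever $n\le8$.
\end{corollary}

By Theorem~\ref{main}, $G_{l,\lambda}$ is always a Gr\"obner basis if $x_1$ is among the four smallest or the two largest variables. The case $n=9$, $l=2$, $\lambda=(4,3,3)$ shows that both numbers are optimal; Example~\ref{433} checks this counterexample directly.

One might hope to obtain a universal Gr\"obner basis by adding further polynomials of a similar kind. This is impossible in general.

\begin{theorem}\label{wild}
Consider the radical Li-Li ideals $I_\Yc$ with $Y_1=\{1\}$.
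\begin{itemize}
\item[(1)] For every infinite field $K$, one of them has no universal Gr\"obner basis consisting of products of linear forms.
\item[(2)] For every prime $p$, one of them has a lexicographic initial ideal which is different in characteristic $p$ and in characteristic $0$.
\end{itemize}
\end{theorem}

In Section~2, we extend the first half of Theorem~\ref{RY} to arbitrary chains $\Yc$ by the method of \cite{MOY}. Section~3 gives a combinatorial criterion for $G_{l,\Fc}$ to be a Gr\"obner basis, valid for all lower filters and all monomial orders. Theorems~\ref{main} and \ref{wild} are proved in Sections~4 and 5, respectively.

\section{A generalization to an arbitrary chain $\Yc$}
\begin{lemma}[{c.f. \cite[Lemma~3.10]{RY}}]\label{linear}
Let $I\subset S$ be a graded ideal, and $G\subset I$ a finite set of products of linear forms. Whether $G$ is a Gr\"obner basis of $I$ depends only on how the monomial order ranks the variables.
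\end{lemma}

\begin{proof}
The ideal $(\ini g\mid g\in G)$ depends only on this ranking, and $G$ is a Gr\"obner basis if and only if this ideal has the same Hilbert function as $I$.
\end{proof}

\noindent{\bf Convention.} In view of the lemma, we only use lexicographic orders in the proofs. We ignore the signs of Specht polynomials when they do not matter.

\medskip

For a partition $\kappa$, let $\kappa^\perp_j$ be the length of its $j$-th column. Recall that $\kappa\mapsto\kappa^\perp$ reverses the dominance order. As in \cite{MOY}, $\kappa+\add i$ is the partition obtained by increasing $\kappa_i$ by $1$ and sorting. In other words, we add a square to the $(\kappa_i+1)$-st column, which is the leftmost column of length less than $i$. We have (see \cite[\S3]{MOY} and \cite[\S2]{RY})
\begin{equation}\label{monotone}
\kappa\unlhd\kappa',\ i\ge i'\quad\Longrightarrow\quad\kappa+\add i\unlhd\kappa'+\add{i'}.
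\end{equation}
Hence $\Fc_i:=\{\kappa\in P_{N-1}\mid\kappa+\add i\in\Fc\}$ is a lower filter whenever $\Fc\subset P_N$ is.

Take any chain $\Yc$, and extend it by empty sets to an infinite sequence. Set $\nu_i:=\#\{j\mid i\in Y_j\}$ for $i\in Y_1$, $\nu_i:=1$ for $i\in[n]\setminus Y_1$, and $N:=\sum_i\nu_i$. A {\it $\Yc$-tableau} is a sequence $T=(X_1,X_2,\ldots)$ of subsets of $[n]$, called columns, such that $X_j\cap Y_1=Y_j$ for all $j$ and each element of $[n]\setminus Y_1$ lies in exactly one column. Its shape $\sh(T)\in P_N$ is the partition whose column lengths are the numbers $\#X_j$, suitably sorted. Set $f_T:=\prod_j\Delta(X_j)$. For a lower filter $\Fc\subset P_N$, set
$$G_{\Yc,\Fc}:=\{f_T\mid\sh(T)\in\Fc\},\qquad I_{\Yc,\Fc}:=(G_{\Yc,\Fc}),\qquad D:=\prod_j\Delta(Y_j).$$
If $Y_1=\cdots=Y_l=\{1\}$ and $Y_{l+1}=\emptyset$, we recover $G_{l,\Fc}$ and $I_{l,\Fc}$. For any $\Yc$, deleting superfluous elements from the sets $X_j$ in the definition of $I_\Yc$, we see that
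\begin{equation}\label{LiLi}
I_\Yc=I_{\Yc,\Fc}\quad\text{for}\quad\Fc=\{\lambda\in P_N\mid\lambda_1\le k-1\}.
\end{equation}

For $\bm a\in K^n$, let $\Lambda_\Yc(\bm a)\in P_N$ be the partition formed by the multiplicities of the values in $\bm a$, where $a_i$ is counted $\nu_i$ times. If $Y_1=\emptyset$, we just write $\Lambda(\bm a)$. Let $J_{\Yc,\Fc}$ be the vanishing ideal of
$$\{\bm a\in K^n\mid D(\bm a)\ne0,\ \Lambda_\Yc(\bm a)\notin\Fc\}.$$

\begin{theorem}\label{chain}
We have $I_{\Yc,\Fc}=D\cdot J_{\Yc,\Fc}$. The set $G_{\Yc,\Fc}$ is a Gr\"obner basis of this ideal for every monomial order such that $x_i<x_j$ whenever $i\in Y_1$ and $j\notin Y_1$.
\end{theorem}

The case $Y_1=\emptyset$ is Theorem~\ref{HW}. For $\#Y_2\le1$ we get the ideals of \cite[Theorems~2.6 and 4.3]{RY}. By \eqref{LiLi}, the defining generators of every Li-Li ideal form a Gr\"obner basis for these orders.

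Suppose that $x_n$ is the largest variable. For an ideal $I\subset S$, let $L_d(I)\subset K[x_1,\ldots,x_{n-1}]$ be the ideal of the coefficients of $x_n^d$ in all $f\in I$ with $\deg_{x_n}f\le d$. For a finite set $G\subset I$, let $G^{\le d}$ be the set of the leading coefficients, with respect to $x_n$, of all $g\in G$ with $\deg_{x_n}g\le d$. The definition of the lexicographic order gives $\ini I=\bigoplus_d\ini{L_d(I)}x_n^d$, and hence the following.
\begin{itemize}
\item[$(*)$] $G$ is a Gr\"obner basis of $I$ if and only if $G^{\le d}$ is a Gr\"obner basis of $L_d(I)$ for all $d\ge0$.
\end{itemize}

\begin{lemma}[{c.f. \cite[Lemma~3.3]{MOY}, \cite[Lemma~2.9]{RY}}]\label{key}
If $n\notin Y_1$, then
$$G_{\Yc,\Fc}^{\le d}=G_{\Yc,\Fc_{d+1}}\qquad\text{and}\qquad L_d(D\cdot J_{\Yc,\Fc})\subset D\cdot J_{\Yc,\Fc_{d+1}}.$$
\end{lemma}

\begin{proof}
Let $T'$ be obtained from a $\Yc$-tableau $T$ by deleting $n$. The leading coefficient of $f_T$ is $f_{T'}$, and $\sh(T)=\sh(T')+\add{e+1}$, where $e=\deg_{x_n}f_T$. If $e\le d$ and $\sh(T)\in\Fc$, then $\sh(T')\in\Fc_{d+1}$ by \eqref{monotone}. Conversely, if $\sh(T')\in\Fc_{d+1}$, we put $n$ into a longest column among those of length at most $d$, and get a tableau of shape $\sh(T')+\add{d+1}\in\Fc$. This proves the equality.

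Next, take $f\in J_{\Yc,\Fc}$ with $\deg_{x_n}f\le d$, and $\bm a\in K^{n-1}$ with $D(\bm a)\ne0$ and $\kappa:=\Lambda_\Yc(\bm a)\notin\Fc_{d+1}$. Choose distinct $\alpha_1,\ldots,\alpha_{d+1}\in K$ such that $\alpha_i$ has multiplicity $\kappa_i$ (possibly $0$). Then $\Lambda_\Yc(\bm a,\alpha_i)=\kappa+\add i\notin\Fc$ by \eqref{monotone}. So $f(\bm a,x_n)$ has $d+1$ roots, and is zero. Since $D$ does not involve $x_n$, the inclusion follows.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{chain}]
Clearly, $D$ divides $f_T$. If $f_T(\bm a)\ne0$, then $\bm a$ takes distinct values on each column of $T$. So any $k$ values have total multiplicity at most $\sum_j\min\{k,\#X_j\}=\Sigma_k(\sh(T))$, that is, $\Lambda_\Yc(\bm a)\unlhd\sh(T)$. Hence $G_{\Yc,\Fc}\subset D\cdot J_{\Yc,\Fc}$.

We show that it is a Gr\"obner basis by induction on $n-\#Y_1$. If $Y_1=[n]$, the only $\Yc$-tableau is $\Yc$ itself, and $(G_{\Yc,\Fc},J_{\Yc,\Fc})$ is $(\{D\},S)$ or $(\emptyset,(0))$ according as $\sh(\Yc)\in\Fc$ or not. Otherwise, we may assume that $n\notin Y_1$ and $x_n$ is the largest variable. By Lemma~\ref{key},
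$$G_{\Yc,\Fc_{d+1}}=G_{\Yc,\Fc}^{\le d}\subset L_d(D\cdot J_{\Yc,\Fc})\subset D\cdot J_{\Yc,\Fc_{d+1}}.$$
By induction, the set on the left is a Gr\"obner basis of the ideal on the right. So the last inclusion is an equality, and $(*)$ completes the proof.
\end{proof}

The proof also shows that, for $n\notin Y_1$,
\begin{equation}\label{Ld}
L_d(I_{\Yc,\Fc})=I_{\Yc,\Fc_{d+1}}.
\end{equation}

\section{Under an arbitrary monomial order}
From now on we study $I_{l,\Fc}$, so $N=n+l-1$. We write $z:=x_1$. By Lemma~\ref{linear} and the symmetry in $x_2,\ldots,x_n$, it suffices to consider the lexicographic order with
\begin{equation}\label{order}
x_2<\cdots<x_{m+1}<z<x_{m+2}<\cdots<x_n.
\end{equation}
Set $r:=n-m-1$, so that $N=m+l+r$. For a {\it word} $\bm i=(i_1,\ldots,i_r)$ of positive integers, set
$$\kappa+\add{\bm i}:=(\cdots(\kappa+\add{i_1})+\cdots)+\add{i_r},\qquad\Fc_{\bm i}:=\{\kappa\in P_{m+l}\mid\kappa+\add{\bm i}\in\Fc\}.$$
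Then $\Fc_{\bm i}$ is a lower filter. By \eqref{Ld}, for a monomial $v$ in $z,x_2,\ldots,x_{m+1}$ we have
\begin{equation}\label{slice}
v\cdot x_{m+2}^{i_1-1}\cdots x_n^{i_r-1}\in\ini{I_{l,\Fc}}\iff v\in\ini{I_{l,\Fc_{\bm i}}}.
\end{equation}

Following \cite{RY}, for $\mu\in P_m$ let $\add\mu^l$ be the set of partitions obtained by adding to $\mu$ one square in each of $l$ distinct columns. With $\mu_0:=\infty$, this is
\begin{equation}\label{interlace}
\add\mu^l=\{\rho\in P_{m+l}\mid\mu_i\le\rho_i\le\mu_{i-1}\text{ for all }i\ge1\}.
\end{equation}

\begin{theorem}\label{criterion}
For a lower filter $\Fc\subset P_N$, the following are equivalent.
\begin{itemize}
\item[(1)] $G_{l,\Fc}$ is a Gr\"obner basis of $I_{l,\Fc}$ with respect to \eqref{order}.
\item[(2)] For all $\mu\in P_m$ and all words $\bm i$ of length $r$, the set $\add\mu^l\cap\Fc_{\bm i}$ is empty or has a greatest element.
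\end{itemize}
\end{theorem}

For $\rho\in\add\mu^l$ and $i\ge1$, let $d_i(\rho):=l+\Sigma_i(\mu)-\Sigma_i(\rho)$ be the number of squares of $\rho/\mu$ below the $i$-th row, and set $w_\mu(\rho):=\sum_id_i(\rho)$. For $\rho,\rho'\in\add\mu^l$, we have $\rho'\unlhd\rho$ if and only if $d_i(\rho')\ge d_i(\rho)$ for all $i$.

Let $U$ be an ordinary tableau of shape $\mu$ with the letters $2,\ldots,m+1$. Filling $\rho/\mu$ by $1$, we get a tableau in $\tab{l,\rho}$. Its Specht polynomial has the form $f_U\cdot Q_{U,\rho}$, where $Q_{U,\rho}$ is monic of degree $w_\mu(\rho)$ in $z$.

In the next lemma $r=0$, and $f(\bm a,z)$ denotes the result of substituting $\bm a\in K^m$ for $(x_2,\ldots,x_{m+1})$. The lemma extends the Claim in the proof of \cite[Proposition~3.6]{RY}. Its proof uses the standard device of uncrossing.

\begin{lemma}\label{uncross}
Let $\bm a\in K^m$ and $\mu=\Lambda(\bm a)$, and let $\alpha_1,\alpha_2,\ldots$ be the distinct values in $\bm a$, where $\alpha_i$ occurs $\mu_i$ times. If $T\in\tab{l,\kappa}$ and $f_T(\bm a,z)\ne0$, then there is $\rho\in\add\mu^l$ such that $\rho\unlhd\kappa$ and $\prod_i(z-\alpha_i)^{d_i(\rho)}$ divides $f_T(\bm a,z)$.
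\end{lemma}

\begin{proof}
Let $A_j$ be the set of the values of $\bm a$ on the letters other than $1$ in the $j$-th column of $T$; these values are distinct. We {\it mark} $A_j$ if this column contains $1$. Define the {\it length} of $A_j$ to be $\#A_j+1$ if it is marked, and $\#A_j$ otherwise. The lengths are the column lengths of $\kappa$, each $\alpha_i$ lies in $\mu_i$ of the sets, and the multiplicity of $\alpha_i$ as a root of $f_T(\bm a,z)$ is the number of marked sets containing it.

If two of the sets, say $A$ and $B$, are incomparable, we replace them by $A\cup B$ and $A\cap B$. If both were marked, we mark both new sets. If exactly one was marked, we mark $A\cap B$. The sum of the two lengths is unchanged. Their maximum does not decrease, since $\#(A\cup B)>\max\{\#A,\#B\}$. So the shape having these column lengths weakly decreases in the dominance order. Each $\alpha_i$ still lies in $\mu_i$ sets, and the number of marked sets containing it does not increase.

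Since $\sum_j(\#A_j)^2$ increases, the process stops, and then the sets form a chain. Arrange them in decreasing order, with the marked ones first among equal sets. Now $\alpha_i$ lies exactly in the first $\mu_i$ sets, so the $j$-th set is $\{\alpha_1,\ldots,\alpha_{\mu^\perp_j}\}$. Hence the final shape $\rho$ belongs to $\add\mu^l$, and exactly $d_i(\rho)$ marked sets contain $\alpha_i$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{criterion}]
By $(*)$, Lemma~\ref{key} and \eqref{Ld}, condition (1) holds if and only if $G_{l,\Fc_{\bm i}}$ is a Gr\"obner basis of $I_{l,\Fc_{\bm i}}$ for all $\bm i$. So we may assume that $r=0$. As in \cite[\S3]{RY}, set
$$\Fc^d:=\{\mu\in P_m\mid w_\mu(\rho)\le d\text{ for some }\rho\in\add\mu^l\cap\Fc\}.$$
Consider the following property of a polynomial $f$: for all $d$ and all $\bm a\in K^m$,
\begin{equation}\label{property}
\deg_zf\le d\ \text{ and }\ f(\bm a,z)\ne0\quad\Longrightarrow\quad\Lambda(\bm a)\in\Fc^d.
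\end{equation}
By Lemma~\ref{uncross}, every element of $G_{l,\Fc}$ has this property.

It follows that $\Fc^d$ is a lower filter (this is also \cite[Lemma~3.5]{RY}). Indeed, let $\mu'\unlhd\mu\in\Fc^d$, take $\rho\in\add\mu^l\cap\Fc$ with $w_\mu(\rho)\le d$, and take $\bm a$ with $\Lambda(\bm a)=\mu'$. Some Specht polynomial of shape $\mu'$ is non-zero at $\bm a$, and it lies in the Specht ideal of $\mu$ by \cite[Theorem~1]{MRV}. So $f_U(\bm a)\ne0$ for some $U$ of shape $\mu$. Applying \eqref{property} to $f_UQ_{U,\rho}$, we get $\mu'\in\Fc^d$.

$(2)\Rightarrow(1)$. Take $0\ne f\in I_{l,\Fc}$, and let $gz^d$ be its leading term as a polynomial in $z$. Suppose that $g(\bm a)\ne0$, and set $\mu:=\Lambda(\bm a)$. By Lemma~\ref{uncross}, $\add\mu^l\cap\Fc$ is non-empty. Let $\rho$ be its greatest element. By the same lemma, $\prod_i(z-\alpha_i)^{d_i(\rho)}$ divides $f_T(\bm a,z)$ for all $f_T\in G_{l,\Fc}$, so it divides $f(\bm a,z)\ne0$. Thus $w_\mu(\rho)\le d$, and $\mu\in\Fc^d$.

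We have shown that $g$ vanishes at all $\bm a$ with $\Lambda(\bm a)\notin\Fc^d$. By Theorem~\ref{chain} with $Y_1=\emptyset$, there is a tableau $U$ of some shape $\mu\in\Fc^d$ such that $\ini{f_U}$ divides $\ini g$. Take $\rho\in\add\mu^l\cap\Fc$ with $w_\mu(\rho)\le d$. Then the initial monomial of $f_UQ_{U,\rho}\in G_{l,\Fc}$ divides $\ini f$.

$(1)\Rightarrow(2)$. By the division algorithm, each $f\in I_{l,\Fc}$ is an $S$-linear combination of elements $f_T\in G_{l,\Fc}$ with $\deg_zf_T\le\deg_zf$. Hence $f$ satisfies \eqref{property}. Assume that $\add\mu^l\cap\Fc$ is non-empty and has no greatest element. Choose $\rho$ in it with the least $w_\mu(\rho)$, and $\rho'$ in it with $\rho'\ntrianglelefteq\rho$. Then $d_i(\rho')<d_i(\rho)$ for some $i$.

Take $U$ of shape $\mu$, and let $R$ be the remainder of $Q_{U,\rho'}$ on division by $Q_{U,\rho}$, as polynomials in $z$. We have $f_UR\in I_{l,\Fc}$ and $\deg_zf_UR<w_\mu(\rho)$. Let $\bm a$ take the value $\alpha_j$ on the $j$-th row of $U$, where the $\alpha_j$ are distinct. Then $f_U(\bm a)\ne0$. Also $R(\bm a,z)\ne0$, because $Q_{U,\rho}(\bm a,z)=\prod_j(z-\alpha_j)^{d_j(\rho)}$ does not divide $Q_{U,\rho'}(\bm a,z)=\prod_j(z-\alpha_j)^{d_j(\rho')}$. Now \eqref{property} gives $\mu\in\Fc^{w_\mu(\rho)-1}$, contradicting the choice of $\rho$.
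\end{proof}

Next we reduce condition (2) to a local one. For partitions $\sigma,\rho$ and $a<b$, we write $\rho=\sigma[a,b]$ if $\rho$ is obtained from $\sigma$ by moving one square from the $b$-th column to the $a$-th column. The square moves from the last row $s$ of $\sigma$ of length $b$ to the first row $t$ of $\sigma$ of length $a-1$. We have $s<t$, and
\begin{equation}\label{sums}
\Sigma_k(\sigma)-\Sigma_k(\rho)=\begin{cases}1&\text{if }s\le k<t,\\0&\text{otherwise.}\end{cases}
\end{equation}
A {\it fork} of size $M$ is a triple $(\sigma,\rho,\rho')$ in $P_M$ such that
$$\rho=\sigma[a,b],\qquad\rho'=\sigma[a',b'],\qquad a<b<a'<b',\qquad\sigma_1\ge l+2.$$
The corresponding rows satisfy $s'<t'\le s<t$. In particular, $s\ge2$ and $\sigma_2\ge b\ge2$. So every fork has size at least $l+4$.

\begin{proposition}\label{fork}
The set $G_{l,\Fc}$ fails to be a Gr\"obner basis of $I_{l,\Fc}$ with respect to \eqref{order} if and only if $l\ge2$ and there are a fork $(\sigma,\rho,\rho')$ of size $m+l$ and a word $\bm i$ of length $r$ with
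$$\rho+\add{\bm i}\in\Fc,\qquad\rho'+\add{\bm i}\in\Fc,\qquad\sigma+\add{\bm i}\notin\Fc.$$
\end{proposition}

\begin{proof}
For $\tau,\tau'\in\add\mu^l$, define $\tau\vee\tau'$ (resp. $\tau\wedge\tau'$) by taking the maximum (resp. minimum) of $\Sigma_k(\tau)$ and $\Sigma_k(\tau')$ for each $k$. Its $k$-th entry lies between $\tau_k$ and $\tau'_k$, so it belongs to $\add\mu^l$ by \eqref{interlace}. Next, let $\pi\lhd\sigma$ in $\add\mu^l$. Let $s$ be the first index with $\pi_s<\sigma_s$, and $t$ the first with $\pi_t>\sigma_t$. Moving a square of $\sigma$ from row $s$ to row $t$, we get $\rho\in\add\mu^l$ with $\pi\unlhd\rho\lhd\sigma$, again by \eqref{interlace}.

Suppose that $G_{l,\Fc}$ is not a Gr\"obner basis. By Theorem~\ref{criterion}, some $\add\mu^l\cap\Fc_{\bm i}$ has two maximal elements $\tau\ne\tau'$. Then $\tau\vee\tau'\notin\Fc_{\bm i}$. Let $\sigma$ be minimal among the elements of $\add\mu^l\setminus\Fc_{\bm i}$ with $\sigma\unlhd\tau\vee\tau'$. As $\sigma\wedge\tau$ and $\sigma\wedge\tau'$ lie in $\Fc_{\bm i}$, they differ from $\sigma$. So there are $\rho=\sigma[a,b]$ and $\rho'=\sigma[a',b']$ in $\add\mu^l$ with $\rho\unrhd\sigma\wedge\tau$ and $\rho'\unrhd\sigma\wedge\tau'$. They lie in $\Fc_{\bm i}$ by the minimality of $\sigma$.

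Since $\sigma\unlhd\tau\vee\tau'$, each $\Sigma_k(\sigma)$ equals $\Sigma_k(\rho)$ or $\Sigma_k(\rho')$. By \eqref{sums}, we may therefore assume that $t'\le s$. Then $b=\sigma_s\le\sigma_{t'}=a'-1$. The strip $\sigma/\mu$ meets the columns $b,b'$ and misses the columns $a,a'$, and these are four distinct columns of $\sigma$. Hence $2\le l\le\sigma_1-2$, and $(\sigma,\rho,\rho')$ is a fork as required.

Conversely, let $l\ge2$, and take a fork and a word as in the statement. Let $\sigma^+$ and $\sigma^-$ be the union and the intersection of the diagrams of $\sigma,\rho,\rho'$. They differ by four squares in distinct columns, so $\sigma^+_{j+1}\le\sigma^-_j$ for all $j$. Moreover,
$$\sum_{j\ge1}\sigma^+_{j+1}=m+l+2-\sigma_1\le m\le m+l-2=\sum_{j\ge1}\sigma^-_j.$$
Hence there is $\mu\in P_m$ with $\sigma^+_{j+1}\le\mu_j\le\sigma^-_j$ for all $j$, and then $\rho,\rho'\in\add\mu^l\cap\Fc_{\bm i}$. By \eqref{sums}, a partition dominating $\rho$ and $\rho'$ dominates $\sigma$, so it is not in $\Fc_{\bm i}$. Thus condition (2) of Theorem~\ref{criterion} fails.
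\end{proof}

This gives the exact range in which the first half of Theorem~\ref{RY} holds.

\begin{corollary}
The set $G_{l,\Fc}$ is a Gr\"obner basis of $I_{l,\Fc}$ for all lower filters $\Fc\subset P_N$ if and only if $l=1$ or $x_1$ is among the four smallest variables.
\end{corollary}

\begin{proof}
If $m\le3$, there is no fork of size $m+l$. If $l\ge2$ and $m\ge4$, set $A:=m+l-2$, and use the fork $((A,2),(A,1,1),(A-1,3))$, the word $(1,\ldots,1)$ and $\Fc=\{\kappa\mid\kappa\ntrianglerighteq(N-2,2)\}$.
\end{proof}

\section{The case of a single partition}
We have to follow a fork along a word. Let $\rho=\sigma[a,b]$, with the rows $s<t$ as above. Recall that $\add i$ adds a square to the $(\sigma_i+1)$-st column of $\sigma$, and to the $(\rho_i+1)$-st column of $\rho$. Hence
\begin{equation}\label{rule}
\rho+\add i=\begin{cases}
(\sigma+\add i)[a,b]&\text{if }i\ne s,t,\\
(\sigma+\add i)[a,b+1]&\text{if }i=s,\\
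(\sigma+\add i)[a+1,b]&\text{if }i=t,
\end{cases}
\end{equation}
where $[b,b]$ means that nothing is moved.

Let $\kappa\cup\pi$ be the partition whose parts are those of $\kappa$ together with those of $\pi$. For $b\ge2$, $A\ge\max\{l+2,b+2\}$ and a partition $\pi$, set
$$\Phi(A,b,\pi):=\bigl(\,(A,b)\cup\pi,\ (A,b-1,1)\cup\pi,\ (A-1,b+1)\cup\pi\,\bigr).$$
This is a fork with $(a,b,a',b')=(1,b,b+1,A)$. We let words act on triples componentwise.

\begin{lemma}\label{build}
If $b$ is a part of $\pi$ and $l+4\le M\le A+b+|\pi|$, then $\Phi(A,b,\pi)$ is obtained by applying a word to a fork of size $M$.
\end{lemma}

\begin{proof}
It suffices to go from $\Phi(l+2,2,\emptyset)$ to $\Phi(A,b,\pi)$ by steps $\add i$, passing only through forks. Repeating $\add1$ we reach $\Phi(A,2,\emptyset)$, and then repeating $\add2$ we reach $\Phi(A,b,\emptyset)$.

Now we build $\pi$ square by square, completing its columns from left to right. Suppose that we have reached $(\sigma,\rho,\rho')=\Phi(A,b,\pi')$, and the next square lies in the $(j+1)$-st column. By \eqref{rule}, we only need a row $i\notin\{s,t,s',t'\}$ with $\sigma_i=j$. The rows $s,t,s',t'$ have lengths $b,0,A,b$, respectively. If $j=0$, take $i=t+1$. If $j>0$, then $j$ is a part of $\pi'$. Since $\sigma=(A,b)\cup\pi'$, this settles all cases except $j=b$. If $j=b$, then $\pi'$ has at least two parts equal to $b$, namely the one to be extended and one which remains in $\pi$. So $\sigma$ has at least three rows of length $b$, and one of them works.
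\end{proof}

\begin{proof}[The proof of Theorem~\ref{main}]
We apply Proposition~\ref{fork} to $\Fc=\{\kappa\mid\kappa\unlhd\lambda\}$.

\medskip
\noindent{\it Necessity.} Suppose that $G_{l,\lambda}$ is not a Gr\"obner basis. Then $l\ge2$, and we have a fork $(\sigma,\rho,\rho')$ of size $m+l$ and a word $\bm i$ as in the proposition. It follows that $m\ge4$ and $\lambda_1\ge\rho_1=\sigma_1\ge l+2$.

Let $(\sigma^{(j)},\rho^{(j)},\rho'^{(j)})$ be the triple after the first $j$ letters of $\bm i$. Neither $\rho^{(j)}$ nor $\rho'^{(j)}$ equals $\sigma^{(j)}$, since such an equality would persist until $j=r$. By \eqref{rule}, we can write $\rho^{(j)}=\sigma^{(j)}[a_j,b_j]$ and $\rho'^{(j)}=\sigma^{(j)}[a'_j,b'_j]$, with rows $s_j<t_j$ and $s'_j<t'_j$. Set $u:=a'_0\ge3$. Again by \eqref{rule}, we have $a'_j\ge u$ for all $j$, and $b_r\le b_0+r\le u+r-1$.

Let $k$ be the least index with $\Sigma_k(\sigma^{(r)})>\Sigma_k(\lambda)$. Since $\rho^{(r)},\rho'^{(r)}\unlhd\lambda$, \eqref{sums} gives
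$$s_r\le k<t_r,\qquad s'_r\le k<t'_r,\qquad\Sigma_k(\rho^{(r)})=\Sigma_k(\rho'^{(r)})=\Sigma_k(\lambda).$$
Comparing the partial sums at $k-1$ and at $k+1$, we obtain
\begin{equation}\label{bounds}
\lambda_k\le\rho^{(r)}_k\le b_r-1\le u+r-2,\qquad\lambda_{k+1}\ge\rho'^{(r)}_{k+1}\ge a'_r\ge u.
\end{equation}
If $k\ge2$, the minimality of $k$ gives $\lambda_k<\sigma^{(r)}_k\le\sigma^{(r)}_1\le\lambda_1$. So $\lambda_k-\lambda_{k+1}$ is one of the numbers in (a), and it is at most $r-2$ by \eqref{bounds}.

Suppose that $k=1$. Then $s_r=s'_r=1$, while $s_0\ge2$. Take $j$ with $s_j\ge2$ and $s_{j+1}=1$. Note that $s_j$ is the length of the $b_j$-th column of $\sigma^{(j)}$, and columns never shrink. So $b_{j+1}\ne b_j$, and \eqref{rule} gives $i_{j+1}=s_j$ and $b_{j+1}=b_j+1$. This step adds a square to the $(b_j+1)$-st column of $\sigma^{(j)}$, which afterwards has length $1$. Hence
$$\sigma^{(j)}_1=\sigma^{(j)}_2=b_j.$$
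In particular $s'_j\ge2$, and so $t'_j\ge3$. Using this and $s'_r=1$, we get
$$\rho'^{(r)}_3\ge\rho'^{(j)}_3\ge a'_j\ge u,\qquad\rho'^{(r)}_2\ge\sigma^{(r)}_2\ge\sigma^{(j)}_1\ge\sigma_1\ge\max\{l+2,u+1\}.$$
Since $\rho'^{(r)}\unlhd\lambda$ and $\rho'^{(r)}_1=\lambda_1$, we conclude that $\lambda_2\ge l+2$ and $\lambda_2+\lambda_3\ge u+\max\{l+2,u+1\}$. So $\lambda_1-u$ is one of the numbers in (b), and it is at most $r-2$ by \eqref{bounds}. In both cases $r\ge\delta_l(\lambda)+2$.

\medskip
\noindent{\it Sufficiency.} Assume that $2\le l\le\lambda_1-2$ and $\delta:=\delta_l(\lambda)<\infty$. We choose integers $u\ge3$ and $A\ge\max\{l+2,u+1\}$, and a partition $\theta$, such that
\begin{equation}\label{target}
\begin{aligned}
\lambda^-&:=(A)\cup(u+\delta,u)\cup\theta\ \unlhd\ \lambda,\\
\lambda^+&:=(A)\cup(u+\delta+1,u-1)\cup\theta\ \ntrianglelefteq\ \lambda.
\end{aligned}
\end{equation}
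If $\delta=\lambda_k-\lambda_{k+1}$ as in (a), take $u=\lambda_{k+1}$ and $A=\lambda_1$, and let $\theta$ consist of the $\lambda_j$ with $j\ne1,k,k+1$. Then $\lambda=\lambda^-\lhd\lambda^+$.

If $\delta=\lambda_1-u$ as in (b), take $A=\max\{l+2,u+1\}$, and let $\theta$ consist of $N-\lambda_1-A-u$ parts equal to $1$. We have $A+u\le\lambda_2+\lambda_3$. We also have $A\le\lambda_2$, since $l+2\le\lambda_2$ and $2u+1\le2\lambda_2$. Thus $\lambda^-=(\lambda_1,A,u,1,\ldots,1)\unlhd\lambda$, while $\lambda^+_1=\lambda_1+1$. So \eqref{target} holds in both cases.

Set $b:=u-1$, and consider the fork $\Phi:=\Phi(A,b,(b)\cup\theta)$ of size $N-\delta-2$. We repeatedly apply $\add s$, where $s$ is the row attached to the current pair $(\sigma,\rho)$. We claim that after $j$ steps
$$\sigma=(A)\cup(b+j,b)\cup\theta,\qquad\rho=\sigma[1,b+j],\qquad\rho'=\sigma[b+1,\max\{A,b+j\}].$$
Indeed, at this stage $s$ is the last row of length $b+j$, and $t'$ is the first row of length $b$. They differ even for $j=0$, when $\sigma$ has at least two rows of length $b$. Further, $s=s'$ exactly when $b+j\ge A$. So \eqref{rule} gives the claim for $j+1$.

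After $\delta+2$ steps we have $\sigma=\lambda^+$. Since $\lambda^-=\lambda^+[b+1,b+\delta+2]$, each of $\rho$ and $\rho'$ is then obtained from $\lambda^-$ by moving at most one square to the left. Hence $\rho,\rho'\unlhd\lambda$ and $\sigma\ntrianglelefteq\lambda$.

Finally, if $m\ge4$ and $r\ge\delta+2$, then $l+4\le m+l\le N-\delta-2$. By Lemma~\ref{build}, $\Phi$ is obtained by applying a word to a fork of size $m+l$. Concatenating the two words and using Proposition~\ref{fork}, we see that $G_{l,\lambda}$ is not a Gr\"obner basis.
\end{proof}

\begin{proof}[The proof of Corollary~\ref{universal}]
By Theorem~\ref{main}, we may assume that $2\le l\le\lambda_1-2$. If $\delta_l(\lambda)<\infty$, the fork $\Phi$ above shows that $N-\delta_l(\lambda)-2\ge l+4$, so the Gr\"obner basis property fails for $m=4$. It remains to show that $\delta_l(\lambda)<\infty$ if and only if (3) fails.

A number in (a) requires $\lambda_3\ge3$, and a number in (b) requires $\lambda_2+\lambda_3\ge l+5$. Conversely, suppose that (3) fails. If $\lambda_3\ge3$ and $\lambda_2<\lambda_1$, take $k=2$ in (a). Otherwise, either $\lambda_3\ge3$ and $\lambda_2=\lambda_1$, or $\lambda_3\le2$ and $\lambda_2+\lambda_3\ge l+5$. In both cases $\lambda_2\ge l+2$ and $\lambda_2+\lambda_3\ge l+5$, so we can take $u=3$ in (b).

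If (1), (2) and (3) all fail, then $n+l-1\ge(l+2)+6$, that is, $n\ge9$.
\end{proof}

\begin{example}\label{433}
Let $l=2$ and $\lambda=(4,3,3)$, so that $n=9$ and $\delta_2(\lambda)=0$. The Gr\"obner basis property fails exactly for $m=4,5,6$. For $m=6$, the filter $\Fc_{(3,2)}$ is the one in \cite[Example~3.9]{RY}, and we can see the failure by hand. The order is $x_2<\cdots<x_7<x_1<x_8<x_9$. Take
$$\ytableausetup{mathmode, boxsize=1.2em}
T_1=\begin{ytableau}2&3&4&9\\5&6&1\\7&1&8\end{ytableau}\qquad\qquad
T_2=\begin{ytableau}2&3&4&1\\5&6&9\\7&8\\1\end{ytableau}$$
and normalize $f_{T_1}$ and $f_{T_2}$ to be monic. The highest monomial in $x_8,x_9$ occurring in $f:=x_9f_{T_1}-f_{T_2}\in I_{2,\lambda}$ is $x_8^2x_9$. Its coefficient is $\pm\Delta(\{2,5,7\})\Delta(\{3,6\})$ times
$$(x_1-x_3)(x_1-x_4)(x_1-x_6)-(x_1-x_2)(x_1-x_5)(x_1-x_7).$$
Hence $\ini f=x_5x_6x_7^3x_1^2x_8^2x_9$.

Suppose that $\ini{f_T}$ divides it, where $f_T\in G_{2,\lambda}$ and the columns of $T$ increase downward in our order. Then $2,3,4$ lie in the first row, $5,6,9$ in the first two rows, and all letters in the first three rows. So $T$ has shape $(4,3,3)$. Its third row consists of $7$, $8$ and one copy of $1$, and the other copy of $1$ completes the first row. Thus $9$ lies in the second row and has a letter below it, which is impossible.

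Similarly, $\delta_2((4,4,3))=1$. So the defining generators of the radical Li-Li ideal with $n=10$ and $\Yc=(\{1\},\{1\},\emptyset,\emptyset)$ are not a universal Gr\"obner basis.
\end{example}

\section{Obstructions to other universal Gr\"obner bases}
To prove Theorem~\ref{wild}, we first show that the filters in \eqref{LiLi} have many filters among their $\Fc_{\bm i}$.

\begin{lemma}\label{realize}
For every $\tau\in P_M$ with $M\ge1$, there is a word $\bm i$ such that, for all $\kappa\in P_M$, the partition $\kappa+\add{\bm i}$ has at most $M+1$ columns if and only if $\kappa\ntrianglerighteq\tau$.
\end{lemma}

\begin{proof}
Set $c:=M+1$, and $h_j:=2M(c+1-j)$ for $0\le j\le c$. At the $j$-th stage ($j=1,\ldots,c$), we apply $\add{h_{j-1}}$ exactly $h_j-\tau^\perp_j$ times. Note that $h_j-\tau_j^\perp\ge M$. Given $\kappa$, define
$$\varepsilon_0:=0,\qquad\varepsilon_j:=\min\{\varepsilon_{j-1},0\}+\kappa^\perp_j-\tau^\perp_j.$$
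Then $-M\le-\Sigma_j(\tau^\perp)\le\varepsilon_j\le\kappa_j^\perp\le M$.

We claim that after the $j$-th stage, the $i$-th column has length $h_i+\max\{\varepsilon_i,0\}$ for $i<j$, length $h_j+\varepsilon_j$ for $i=j$, and length $\kappa^\perp_i$ for $i>j$. Indeed, each square of this stage goes to the leftmost column shorter than $h_{j-1}$. By induction, the first $\max\{-\varepsilon_{j-1},0\}$ squares go to the $(j-1)$-st column. All the others go to the $j$-th column, as $h_j+\varepsilon_j\le h_{j-1}$.

After the last stage there are $h_1+\cdots+h_c$ squares, so $\varepsilon_c=-\sum_{j<c}\max\{\varepsilon_j,0\}$. We finish the word by one letter $h_c$. It creates a $(c+1)$-st column if and only if $\varepsilon_c=0$, that is, $\varepsilon_j\le0$ for all $j\le M$. As long as $\varepsilon_1,\ldots,\varepsilon_{j-1}\le0$, we have $\varepsilon_j=\Sigma_j(\kappa^\perp)-\Sigma_j(\tau^\perp)$. So this condition means $\kappa^\perp\unlhd\tau^\perp$, equivalently, $\kappa\unrhd\tau$.
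\end{proof}

\begin{proof}[The proof of Theorem~\ref{wild}]
Fix an integer $q\ge2$, and set
$$l:=2q,\qquad m:=4q+1,\qquad\tau:=(3q+2,2q,q-1)\in P_{m+l}.$$
The lower filter $\Gc:=\{\kappa\mid\kappa\ntrianglerighteq\tau\}$ consists of the $\kappa\in P_{m+l}$ with $\kappa_1\le3q+1$, $\kappa_3\ge q$ or $\kappa_4>0$. By Lemma~\ref{realize}, we have $\Gc=\Fc_{\bm i}$ for some $N$ and $\bm i$, where $\Fc=\{\lambda\in P_N\mid\lambda_1\le6q+2\}$. By \eqref{LiLi}, $I_{l,\Fc}$ is a Li-Li ideal with $Y_1=\{1\}$.

We use the order \eqref{order}, and set $I:=I_{l,\Gc}\subset K[z,x_2,\ldots,x_{m+1}]$. By \eqref{slice}, $\ini{I_{l,\Fc}}$ determines $\ini I$. By $(*)$ and \eqref{Ld}, if $I_{l,\Fc}$ has a Gr\"obner basis consisting of products of linear forms, then so does $I$. Hence it suffices to prove both assertions for $I$ and this order. By Theorem~\ref{chain}, $I$ is the vanishing ideal of a union of linear subspaces, each given by equating the variables in the blocks of a set partition. The list of these set partitions does not depend on $K$.

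Rename $x_2,\ldots,x_{m+1}$ as $u_1,\ldots,u_q,v_1,\ldots,v_q,y_0,\ldots,y_{2q}$. Let $\psi$ be the homomorphism to $K[t,z]$ with $u_i,y_j\mapsto0$, $v_i\mapsto t$ and $z\mapsto z$. Suppose that $T$ has shape $\kappa\in\Gc$ and $\psi(f_T)\ne0$. Then $\kappa_4=0$. If $\kappa_1\le3q+1$, every column contains one of the $3q+1$ variables sent to $0$, so $t^qz^{2q}$ divides $\psi(f_T)$. If $\kappa_3\ge q$, then $t^qz^q(z-t)^q$ divides it. Thus $\psi(I)\subset(t^qz^{2q},\,t^qz^q(z-t)^q)$. Let $V_e$ be the space of forms $f\in I$ of degree $3q$ with $\deg_zf\le e$. We obtain
\begin{equation}\label{omega}
\psi(V_{2q-1})\subset K\omega,\qquad\text{where}\quad\omega:=t^qz^q\bigl(z^q-(z-t)^q\bigr)\ne0.
\end{equation}
Set
$$E:=\prod_{i=1}^q(v_i-u_i),\qquad Q_j:=\prod_{k\ne j}(z-y_k),\qquad R:=\prod_{i=1}^q(z-u_i)(z-v_i).$$
Then $EQ_j$ and $ER$ are Specht polynomials of shapes $(3q+1,3q)$ and $(4q+1,q,q)$, so they belong to $I$. We have $E(Q_0-R)\in V_{2q-1}$ and $\psi(E(Q_0-R))=\omega$.

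\medskip
(1) Let $K_0$ be the prime field of $K$. Take $q=3$ if $K_0=\QQ$, and $q=\#K_0+1$ otherwise. Then $X^q-1$ does not split over $K_0$, so $\omega$ is not a product of linear forms over $K_0$.

Assume that $I$ has a Gr\"obner basis consisting of products of linear forms. Make all factors monic, and apply to their coefficients a $K_0$-linear map $K\to K_0$ fixing $1$. The initial monomials do not change. A product vanishes on one of the above subspaces if and only if, for some factor, the coefficients sum to zero on each block. This condition is preserved, so the new products lie in $I$. Thus we may assume that all factors are defined over $K_0$.

By the division algorithm, $V_{2q-1}$ is spanned by the monomial multiples of these products which it contains. The image under $\psi$ of each such multiple is zero or a product of linear forms over $K_0$. By \eqref{omega}, it must be zero. This contradicts $\psi(E(Q_0-R))=\omega$.

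\medskip
(2) Take $q=p$, and let $K$ have characteristic $p$. Write $V(K)$ and $V(\QQ)$ for $V_{2p-2}$ over the two fields. The dimension of $V_{2p-2}$ is the number of monomials in $\ini I$ of degree $3p$ and $z$-degree at most $2p-2$. So it suffices to show that $\dim V(K)>\dim V(\QQ)$.

Over $\QQ$ we have $\deg_z\omega=2p-1$, so $\psi(V(\QQ))=0$ by \eqref{omega}. The elements of $V(\QQ)$ with integer coefficients form a direct summand of the $\ZZ$-module of integral forms of degree $3p$. Their reductions modulo $p$ vanish on the above subspaces. Hence they span a subspace of $V(K)\cap\ker\psi$ of dimension $\dim V(\QQ)$. It remains to find an element of $V(K)$ outside $\ker\psi$.

Set $F:=E\cdot(Q_0+\cdots+Q_{2p}-R)\in I$. We have
$$Q_0+\cdots+Q_{2p}=(2p+1)z^{2p}-2p(y_0+\cdots+y_{2p})z^{2p-1}+\cdots.$$
So, over $K$, we have $\psi(F)=\omega$ and $\deg_zF\le2p-1$, and the coefficient of $z^{2p-1}$ in $F$ is
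$$E\sum_{i=1}^p(u_i+v_i)=E\sum_{i=2}^p(u_i+v_i-u_1-v_1).$$
Multiplying the identity
$$(v_1-u_1)(u_i+v_i-u_1-v_1)=(u_1-u_i)(u_1-v_i)-(v_1-u_i)(v_1-v_i)$$
by $v_i-u_i$, we see that this coefficient equals $\sum_Bg_B\Delta(B)$. Here $B$ runs over the $3$-element subsets of $\{2,\ldots,m+1\}$, and the $g_B$ are forms of degree $p-2$ not involving $z$. The polynomial $\Delta(B)\prod_{j\in B}(z-x_j)$ is the Specht polynomial of a tableau with four rows. So it belongs to $I$, and $\psi$ sends it to $0$. Therefore
$$F-z^{2p-4}\sum_Bg_B\,\Delta(B)\prod_{j\in B}(z-x_j)$$
belongs to $V(K)$, and its image under $\psi$ is $\omega\ne0$.
\end{proof}

\begin{remark}
We have not constructed Gr\"obner bases in the exceptional cases of Theorem~\ref{main}. By Theorem~\ref{wild}, a construction covering all of them has to depend on the characteristic, and has to use polynomials which are not products of linear forms.
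\end{remark}

\begin{thebibliography}{9}
\bibitem{deL} J. A. de Loera, Gr\"obner bases and graph colorings, Beitr\"age Algebra Geom. {\bf 36} (1995), 89--96.

\bibitem{HW} M. Haiman and A. Woo, Garnir modules, Springer fibers, and Ellingsrud-Str\o mme cells on the Hilbert scheme of points, unpublished manuscript.

\bibitem{LL} S.-Y. R. Li and W.-C. W. Li, Independence numbers of graphs and generators of ideals, Combinatorica {\bf 1} (1981), 55--61.

\bibitem{LL2} W.-C. W. Li and S.-Y. R. Li, On generators of ideals associated with unions of linear varieties, Bull. London Math. Soc. {\bf 13} (1981), 59--65.

\bibitem{MRV} P. Moustrou, C. Riener and H. Verdure, Symmetric ideals, Specht polynomials and solutions to symmetric systems of equations, J. Symbolic Comput. {\bf 107} (2021), 106--121.

\bibitem{MOY} S. Murai, H. Ohsugi and K. Yanagawa, A note on the reducedness and Gr\"obner bases of Specht ideals, Comm. Algebra {\bf 50} (2022), 5430--5434.

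\bibitem{OY} H. Ohsugi and K. Yanagawa, Gr\"obner fans of Specht ideals, arXiv:2201.05325.

\bibitem{RY} X. Ren and K. Yanagawa, Gr\"obner bases of radical Li-Li type ideals associated with partitions, arXiv:2210.04762.
\end{thebibliography}

\end{document}
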